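\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Assertion}[Theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\BC{{\mathbb C}}
\newcommand\BR{{\mathbb R}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BP{{\mathbb P}}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\bfz{\mathbf z}
\newcommand\eps{\varepsilon}
\newcommand\inv{^{-1}}
\newcommand\ncl[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Fundamental groups of mixed projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka conjectured that a non-degenerate strongly mixed homogeneous polynomial
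of three variables has a simply connected Milnor fiber. We disprove this by
explicit polynomials defining connected curves, and we determine, in each
degree, which groups are fundamental groups of complements of connected
smooth mixed curves. We also answer Oka's questions on the genus of mixed
curves and on the homotopy dimension of the Milnor fiber.
\end{abstract}
\maketitle

\section{Introduction}
Let $f(\bfz)$ be a homogeneous polynomial of degree $q$ in
$\bfz=(z_1,\dots,z_n)$, $n\ge3$, with an isolated singularity at the origin.
By a theorem of Milnor, the fiber $F=f\inv(1)$ is a bouquet of
$(n-1)$-spheres up to homotopy, and the link of the singularity is
$(n-3)$-connected (\cite{Milnor}). It follows that the complement of the
projective hypersurface $V=\{f=0\}$ has fundamental group $\BZ/q$.
The spaces $F$ and $V$ make sense for a larger class of polynomials. A
polynomial in $\bfz$ and $\bar\bfz$ is called {\em strongly mixed homogeneous
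of polar degree $q$} if it has the form
\[
 f(\bfz,\bar\bfz)=\sum_{|\alpha|=q+j,\ |\beta|=j}c_{\alpha,\beta}\,
 \bfz^\alpha\bar\bfz^\beta
\]
for some $j\ge0$. We always suppose that $q\ge1$. Oka defined Newton
non-degeneracy for mixed functions and proved the fibration theorems for them
in \cite{OkaMix}, and he began the study of the mixed projective hypersurfaces
$V$ in \cite{OkaCurves}. Since $F$ is no longer a complex submanifold, Milnor's
estimate of Morse indices is not available. Oka raised the following problems.
\begin{enumerate}
\item[(A)] (Simple connectedness conjecture, Conjecture 4 of \cite{OkaConj}.)
If $n=3$ and $f$ is non-degenerate, then $F$ is simply connected.
Equivalently, $\pi_1(\BP^2\setminus V)\cong\BZ/q$.
\item[(B)] (\S5 of \cite{OkaOne}.) Does non-degeneracy imply that $F$ has
homological dimension at most $n-1$?
\item[(C)] (\S4 of \cite{OkaOne}.) Is there a smooth mixed curve of degree $q$
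and genus $g$ for every $g\ge (q-1)(q-2)/2$?
\end{enumerate}
The known results are all in the positive direction. The fiber $F$ is connected
(\cite{OkaConn}). It is simply connected for polynomials of join type and of
twisted join type (\cite{Molina,OkaOne}), and further evidence for (A) is given
in \cite{OkaConj}. The answer to (B) is affirmative for simplicial polynomials
(\cite{OkaPolar}). Problem (C) was solved in \cite{OkaOne} for $g\ge q(q-1)/2$
and for one congruence class of $g$ modulo $q-1$.

Our aim is to settle the three problems, and to find the correct statement
which replaces (A).

In \S2, we show that non-degeneracy puts no restriction on the position of $V$:
every closed oriented submanifold of $\BP^{n-1}$ of codimension two and degree
$q$ is isotopic to a convenient, strongly non-degenerate mixed hypersurface
(Theorem \ref{realization}). This gives an affirmative answer to (C). The proof
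is an equivariant polynomial approximation, of the kind which Looijenga used for
the antipodal map (\cite{Looijenga}). We also see that $V$ may be disconnected,
in which case (A) and (B) fail already for a cubic. From then on we consider
only connected hypersurfaces.

In \S3, we write down counterexamples to (A) for every $q\ge2$
(Theorem \ref{explicit}). The curves are connected and have the genus of a smooth
complex curve of degree $q$, and $\pi_1(F)$ is the fundamental group of a
Brieskorn $3$-manifold. One can take $j=4$, independently of $q$. The first
example is a sphere of degree two whose complement has the symmetric group $S_3$
as its fundamental group.

In \S4, we characterize the groups $\pi_1(\BP^2\setminus C)$ of connected mixed
curves of degree $q$ by three conditions on $H_1$, $H_2$ and $H_3$
(Theorem \ref{groups}). As a consequence, for each $q\ge1$, every finitely
presented group is a subgroup of some $\pi_1(F)$ (Corollary \ref{universal}).
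Thus (A) fails in degree one as well. The closest earlier result is Simon's
description of the groups of surfaces in $S^4$ (\cite{Simon}). Our condition on
$H_2$, and the way we use it, are his, while the condition on $H_3$ has no
counterpart there. Kim and Ruberman (\cite{KR}) and Hughes and Ruberman
(\cite{HR}) realize large classes of groups by surfaces in simply connected
$4$-manifolds which are built for that purpose. Here the manifold and the
homology class are both prescribed.

In \S5, we treat $n\ge4$. We show that (B) fails for connected hypersurfaces
and that the link can have any finitely presented fundamental group
(Corollary \ref{higher2}).

{\small
\begin{center} Contents \end{center}
\begin{enumerate}
\item[Section 1.] Introduction
\item[Section 2.] Non-degenerate mixed projective hypersurfaces
\item[Section 3.] Mixed curves associated with torus knots
\item[Section 4.] The groups of connected mixed curves
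\item[Section 5.] Hypersurfaces of higher dimension
\end{enumerate}
\noindent The following notation is used throughout.
\[
\begin{array}{ll}
\cM(q,j;n)&\text{the polynomials of degree $q+j$ in $\bfz$ and $j$ in $\bar\bfz$, as above}\\
\BC^I,\ \BC^{*I}&\{\bfz\,|\,z_i=0\text{ for } i\notin I\},\quad
 \{\bfz\,|\,z_i=0\iff i\notin I\}\\
\BP^I,\ f^I&\text{the projectivization of $\BC^I$, the restriction of $f$ to $\BC^I$}\\
\ncl{g},\ Z(g)&\text{the normal closure and the centralizer of an element $g$}\\
BG&\text{an Eilenberg--MacLane complex $K(G,1)$}
\end{array}
\]
Homology is taken with integer coefficients unless others are indicated.}

\section{Non-degenerate mixed projective hypersurfaces}
\subsection{Regular polynomials}
A smooth section of a complex line bundle is called {\em regular} if it is
transverse to the zero section. Its zero set is then a co-oriented submanifold
of real codimension two. A {\em meridian} of such a submanifold is a based loop
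which follows a path to a small normal disk, goes once around the disk in the
positive direction, and returns along the same path.

The smooth sections of $\cO(q)$ over $\BP^{n-1}$ are the smooth functions
$s:S^{2n-1}\to\BC$ with $s(\rho\bfz)=\rho^qs(\bfz)$ for $|\rho|=1$.
A polynomial $f\in\cM(q,j;n)$ satisfies
\begin{equation}\label{action}
 f(t\rho\,\bfz,t\bar\rho\,\bar\bfz)=t^{q+2j}\rho^q f(\bfz,\bar\bfz),
 \qquad t>0,\ |\rho|=1,
\end{equation}
and so it gives such a section. We say that $f$ is regular if this section is
regular. By (\ref{action}), the map $f:\BC^n\to\BC$ is a submersion wherever
$f\ne0$. Hence $f$ is regular if and only if it has no critical point outside
the origin. For a regular $f$, put
\[
 V=\{[\bfz]\in\BP^{n-1}\,|\,f=0\},\qquad K=f\inv(0)\cap S^{2n-1},\qquad
 F=f\inv(1).
\]
The manifold $V$ has {\em degree} $q$, that is, it is dual to $q$ times the
hyperplane class. The map $f/|f|:S^{2n-1}\setminus K\to S^1$ is a fibration with
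fiber diffeomorphic to $F$ (\cite{OkaMix}, \S5.4). By (\ref{action}), the
projection $F\to\BP^{n-1}\setminus V$ is a cyclic covering of degree $q$, and a
meridian acts as a generator of the covering group. So we have an exact sequence
\begin{equation}\label{exact}
 1\to\pi_1(F)\to\pi_1(\BP^{n-1}\setminus V)\to\BZ/q\to1 .
\end{equation}

\subsection{Newton non-degeneracy}
We recall the definitions of \cite{OkaMix}, \S\S2--3. The Newton boundary of a
mixed polynomial is formed from the points $\alpha+\beta$ with
$c_{\alpha,\beta}\ne0$, and the face function $f_\Delta$ is the sum of the terms
with $\alpha+\beta$ in the compact face $\Delta$. The polynomial is
{\em convenient} if it vanishes identically on no coordinate axis. It is
{\em non-degenerate} if $0$ is a regular value of every $f_\Delta:\BC^{*n}\to\BC$.
It is {\em strongly non-degenerate} if these maps have no critical points at all
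and are surjective when $\dim\Delta\ge1$.

\begin{Lemma}\label{generic}
Let $f\in\cM(q,j;n)$ be regular. Then $f\circ A$ is convenient and strongly
non-degenerate for almost every $A\in U(n)$.
\end{Lemma}
\begin{proof}
The group $U(n)$ acts transitively on $\BP^{n-1}$. By the parametric
transversality theorem, $A\inv V$ is transverse to all the subspaces $\BP^I$ for
almost every $A$. Replace $f$ by $f\circ A$. For $|I|=1$, transversality says that
$f$ is not zero on the axis. So $f$ is convenient, its Newton boundary is the
full simplex, and its face functions are the restrictions $f^I$.

Each $f^I$ is regular on $\BC^I$, and therefore has no critical point in
$\BC^{*I}$. It takes every non-zero value there, by (\ref{action}). Suppose that
$|I|\ge2$. The manifold $V\cap\BP^I$ is not empty, because $\cO(q)$ is non-trivial
on $\BP^I$. It is transverse in $\BP^I$ to the coordinate hyperplanes, so it is not
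contained in their union. Thus $f^I$ also takes the value $0$ on $\BC^{*I}$.
\end{proof}

A unitary change of coordinates does not alter $F$, and it moves $V$ by an
isotopy. For this reason it suffices from now on to construct regular
polynomials.

\begin{Example}\label{cubic}
Let $n\ge3$ and consider the cubic $f=z_1Q\in\cM(1,1;n)$, where
\[
 Q=(|z_2|^2-|z_1|^2)+i\,(|z_3|^2+\dots+|z_n|^2-|z_1|^2).
\]
Quadrics of this shape are familiar from the study of linear flows in the Siegel
domain (\cite{CKP}). The zero set of $Q$ in $\BP^{n-1}$ is the product
$S^1\times S^{2n-5}$ in the chart $z_1=1$, and $Q$ is regular along it. Hence $f$
is regular and $V$ has two components. Since $q=1$, we have
$F\cong\BC^{n-1}\setminus(S^1\times S^{2n-5})$. Alexander duality gives
$H_1(F)\cong H_{2n-3}(F)\cong\BZ$. So (A) and (B) have a chance to hold only when
$V$ is connected.
\end{Example}

\subsection{Realization of submanifolds}
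\begin{Theorem}\label{realization}
Let $M\subset\BP^{n-1}$ be a closed oriented smooth submanifold of real
codimension two and of degree $q\ge1$. Then there are an integer $j$ and a regular,
convenient, strongly non-degenerate polynomial $f\in\cM(q,j;n)$ such that $V$ is
ambient isotopic to $M$.
\end{Theorem}
\begin{proof}
Regard the normal bundle of $M$ as a complex line bundle and pull it back to a
tubular neighborhood. The tautological section trivializes it away from $M$.
We can therefore extend the bundle and the section to $\BP^{n-1}$ without creating
new zeros. The first Chern class of the extended bundle is dual to $M$, so the
bundle is isomorphic to $\cO(q)$. Thus $M$ is the zero set of a regular section
$s:S^{2n-1}\to\BC$.

Choose a polynomial $p(\bfz,\bar\bfz)$ which is $C^1$-close to $s$ on the sphere.
The average
\[
 p_q(\bfz,\bar\bfz)=\frac1{2\pi}\int_0^{2\pi}e^{-iq\theta}\,
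 p(e^{i\theta}\bfz,e^{-i\theta}\bar\bfz)\,d\theta
\]
is equally close to $s$, since the same operation fixes $s$. It consists of the
terms of $p$ with $|\alpha|-|\beta|=q$. Let $j$ be the largest $|\beta|$ among
them, and multiply each term by $\|\bfz\|^{2(j-|\beta|)}$. We get
$f\in\cM(q,j;n)$ with $f=p_q$ on the sphere. If the approximation is close enough,
all the sections $(1-\theta)s+\theta f$, $0\le\theta\le1$, are regular, and their
zero sets form an isotopy. Finally we apply Lemma \ref{generic}.
\end{proof}

\begin{Corollary}\label{genus}
A connected curve of genus $g$ is defined by some regular, strongly
non-degenerate polynomial of polar degree $q$ in three variables if and only if
$g\ge(q-1)(q-2)/2$.
\end{Corollary}
\begin{proof}
The inequality holds for every connected smooth surface of degree $q$ in $\BP^2$,
by the theorem of Kronheimer and Mrowka (\cite{KM}). Conversely, add small
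unknotted handles to a smooth complex curve and use Theorem \ref{realization}.
\end{proof}

\section{Mixed curves associated with torus knots}
It is well known that a smooth surface can be knotted by a connected sum with a
$2$-knot. Theorem \ref{realization} turns such surfaces into mixed curves, but
it gives neither an equation nor a bound for $j$. In this section we obtain both.
The idea is to rotate a knotted arc by a circle action, as in the spinning
constructions of Artin and Zeeman (\cite{Zeeman}). We fix coprime integers
$2\le a<b$.

\subsection{An equation for the torus knot}
Consider the polynomial
\begin{equation}\label{Phi}
 \Phi(u,v)=\Bigl(1+2b\,u+\frac ba\,(v-1)\Bigr)^a-v^b .
\end{equation}
Put $e=v-1$. The coefficient $b/a$ is chosen so that $\Phi(0,1+e)$ is divisible by
$e^2$. Hence
\begin{equation}\label{split}
 \Phi=u\,\Phi_1(u,e)+e^2\,\Phi_2(e),
\end{equation}
where $\deg\Phi_1\le b-1$, $\deg\Phi_2\le b-2$ and $\Phi_1(0,0)=2ab$.

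\begin{Lemma}\label{knot}
The restriction of $\Phi$ to the unit sphere $S^3$ has $0$ as a regular value.
Its zero set $L$ is a torus knot of type $(a,b)$. It contains the point $(0,1)$
and does not contain $(0,-1)$.
\end{Lemma}
\begin{proof}
The last sentence follows by substitution, as $|1-2b/a|>1$.
Replace the coefficient $2b$ of $u$ in (\ref{Phi}) by a parameter $\lambda\ge2b$.
The complex curve $\Phi=0$ has the injective parametrization
\[
 u=p(t)/\lambda,\quad v=t^a,\qquad p(t)=t^b-1-\frac ba\,(t^a-1),
\]
and $d\Phi\ne0$ at the points with $t\ne0$. Its intersection with $S^3$ is given by
$\varphi(t)=1$, where $\varphi(t)=|t|^{2a}+|p(t)|^2/\lambda^2$. For $|t|\le1$ we
have $|p|\le2b/a$ and $|tp'|\le2b$. Therefore $\varphi(0)<1$, and $\varphi(t)=1$
implies $3/4\le|t|^{2a}\le1$. At such a point, with $r=|t|$,
\[
 r\frac{\partial\varphi}{\partial r}\ge 2a|t|^{2a}-\frac{2|p|\,|tp'|}{\lambda^2}
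 \ge\frac{3a}2-\frac2a>0 .
\]
So the curve is transverse to $S^3$, and $\{\varphi=1\}$ meets each ray exactly
once. Consequently the intersection is a knot whose type does not depend on
$\lambda$.

Let $\lambda\to\infty$ and use the coordinates $(\lambda u,v/|v|)$ on the solid
torus $\{v\ne0\}\subset S^3$. The knot converges in the $C^1$ sense to the closed
braid $t\mapsto(p(t),t^a)$, $|t|=1$. As $p(t)-t^b$ depends only on $t^a$, a
translation in each meridian disk carries this braid to $t\mapsto(t^b,t^a)$.
\end{proof}

We write $G_{a,b}=\pi_1(S^3\setminus L)$ and denote a meridian of $L$ by $\mu$.

\subsection{A knotted conic}
Put
\[
 \sigma=|z_1|^2-|z_2|^2,\qquad \tau=i\sigma-|z_3|^2,\qquad
 N=|z_1z_2|^2+\sigma^2+|z_3|^4 .
\]
Then $N>0$ outside the origin, and
\[
 u=\frac{2z_1z_2\bar z_3^2}{N},\qquad e=\frac{2|z_3|^2\tau}{N}
\]
are smooth functions on $\BP^2$. We define
\begin{equation}\label{h}
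\begin{split}
 h&=\bar z_3^{-2}\,N^b\,\Phi(u,1+e)\\
  &=2z_1z_2\,N^{b-1}\Phi_1(u,e)+4z_3^2\tau^2N^{b-2}\Phi_2(e).
\end{split}
\end{equation}
By (\ref{split}), $h$ is a polynomial, and $h\in\cM(2,2b-2;3)$. Since $u$ and $e$
vanish to the second order along the line $z_3=0$, so does the difference of the
two sections
\begin{equation}\label{k}
 k_0=4ab\,z_1z_2,\qquad k_1=h/N^{b-1}
\end{equation}
of $\cO(2)$.

Next we look at the chart $z_3=1$. Define
\[
 \psi:\BC^2\to\BC\times\BR,\qquad
 \psi(z_1,z_2)=(w,\sigma)=(z_1z_2,\ |z_1|^2-|z_2|^2).
\]
This is the quotient map for the action
$(e^{i\theta}z_1,e^{-i\theta}z_2)$, and it is a circle bundle outside the origin.
The ball $B\subset\BC^2$ of radius $R$ is the inverse image of the ellipsoid
$E=\{4|w|^2+\sigma^2\le R^4\}$. In this chart,
\[
 (u,1+e)=\frac{(2w,\ |w|^2+\sigma^2-1+2i\sigma)}{|w|^2+\sigma^2+1}.
\]
The right side is the inverse stereographic projection. We use it to identify
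$\BC\times\BR$ with $S^3\setminus\{(0,1)\}$, and the origin corresponds to
$(0,-1)$. Thus $h$ is a positive multiple of $\Phi\circ\psi$ in this chart.
By Lemma \ref{knot}, it is regular there, with zero set $\psi\inv(L)$.

\begin{Observation}\label{arc}
Let $J\subset E$ be a smooth properly embedded arc which misses the origin. Then
$\psi\inv(J)$ is an annulus, and
$\psi_*:\pi_1(B\setminus\psi\inv(J))\to\pi_1(E\setminus J)$ is an isomorphism.
\end{Observation}
\begin{proof}
Neither group changes when we remove the origins. After that, $\psi$ is a
principal circle bundle, and its fiber is null-homotopic in a small $3$-sphere
about the origin.
\end{proof}

\subsection{Curves of arbitrary degree}
To raise the degree, we add a complex curve near the line $z_3=0$ and smooth the
nodes. The following remark justifies the smoothing.

\begin{Observation}\label{nodes}
Let $X$ be a compact $4$-manifold, possibly with boundary. Let $s_\theta$ and
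$s'_\theta$, $0\le\theta\le1$, be smooth families of regular sections of two line
bundles. Suppose that their zero sets are transverse to each other and to
$\partial X$, and do not meet on $\partial X$. Let $g_\theta$ be a smooth family of
sections of the tensor product which are non-zero at the common zeros. Then for
all small $\eps>0$, the sections $s_\theta s'_\theta+\eps g_\theta$ are regular, and
their zero sets are transverse to $\partial X$ and isotopic to one another.
\end{Observation}
\begin{proof}
Near a common zero, $x=s_\theta/g_\theta$ and $y=s'_\theta$ are smooth coordinates
after a local trivialization, and the section is $g_\theta\cdot(xy+\eps)$.
Away from these points $s_\theta s_\theta'$ is already regular, and transversality
is an open condition. By compactness one bound on $\eps$ serves for all $\theta$.
\end{proof}

Put $P=1$ if $q=2$, and $P=z_3^{q-2}+\delta\,(z_1^{q-2}+z_2^{q-2})$ if $q\ge3$.
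Let $g=z_1^q+z_2^q+z_3^q$ and define
\begin{equation}\label{fq}
 f=h\,P+\eps\,N^{b-1}g\ \in\ \cM(q,2b-2;3).
\end{equation}
We denote by $\Sigma(a,b,q)$ the link of the singularity $x^a+y^b+z^q=0$.

\begin{Theorem}\label{explicit}
Let $q\ge2$ and $0<\eps\ll\delta\ll1$. Then the polynomial {\rm(\ref{fq})} is
regular, and it is convenient and strongly non-degenerate in generic unitary
coordinates. The curve $C=\{f=0\}$ is connected, of genus $(q-1)(q-2)/2$, and
\[
 \pi_1(\BP^2\setminus C)\cong G_{a,b}/\ncl{\mu^q},\qquad
 \pi_1(F)\cong\pi_1(\Sigma(a,b,q))\ne\{1\}.
\]
For $q=2$, the same holds with $\eps=0$.
\end{Theorem}
\begin{proof}
We cut $\BP^2$ into the ball $B$ and the closure $T$ of its complement, which is a
tubular neighborhood of the line $z_3=0$. The constants are chosen in the order
$R,\delta,\eps$. With the notation of (\ref{k}), put
\[
 k_\theta=(1-\theta)k_0+\theta k_1,\qquad s_\theta=k_\theta P+\eps g .
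\]
Then $C=\{s_1=0\}$, while $D=\{s_0=0\}$ is a complex curve of degree $q$.

\begin{Assertion}\label{outside}
On $T$ the sections $s_\theta$ are regular, and their zero sets give an isotopy
from $D\cap T$ to $C\cap T$. Each of them meets $\partial T$ transversely in a
Hopf link.
\end{Assertion}
Indeed, $k_\theta=k_0$ on the line $z_3=0$. So for large $R$, the zeros of
$k_\theta$ in $T$ are close to $[1:0:0]$ or to $[0:1:0]$. In the chart $z_1=1$ we
have $k_\theta=4ab\,z_2+O(|z_3|^2)$. Hence near the first point $k_\theta$ is
regular, and its zero set is a disk $z_2=y_\theta(z_3)$, transverse to
$\partial T$, where the smooth function $y_\theta$ vanishes to the second order at
$0$. The same is true at the second point. The boundaries of the two disks form a
Hopf link, since they do so for $\theta=0$.

Let $q\ge3$. For small $\delta$, the smooth curve $\{P=0\}$ lies in the interior
of $T$. On the first disk, substitute $z_3=\delta^{1/(q-2)}x$. The equation
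$P=0$ becomes
\[
 x^{q-2}+1+y_\theta(\delta^{1/(q-2)}x)^{q-2}=0 .
\]
Its solutions are bounded, and as $\delta\to0$ the last term tends to zero in
$C^1$ on bounded sets, uniformly in $\theta$. So $\{P=0\}$ meets this disk
transversely in $q-2$ points close to $[1:0:0]$, where $g\ne0$. The second disk is
treated in the same way. Assertion \ref{outside} now follows from Observation
\ref{nodes}, which applies also for $q=2$, when there are no nodes.

\smallskip
We turn to the ball, on which $P$ has no zeros. The set $D\cap B$ is given by
$k_0+\eps g/P=0$, and $g/P=1$ at the origin. Apply Observation \ref{nodes} to the
sections $4ab\,z_1$ and $z_2$ with $g_\theta=1-\theta+\theta g/P$. We see that $s_0$
is regular on $B$ and that $D\cap B$ is isotopic to the inverse image of the
straight segment $\{4ab\,w=-\eps\}\subset E$. By Observation \ref{arc}, $D\cap B$
is an annulus and $\pi_1(B\setminus D)=\BZ$. In particular, $D$ is a smooth complex
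curve, so $\pi_1(\BP^2\setminus D)$ is cyclic of order $q$, generated by a meridian.

The section $k_1P$ is regular on $B$, with zero set $\psi\inv(L\cap E)$. For large
$R$, the complement of $E$ in $S^3$ is a small ball about $(0,1)$ which meets $L$ in
an unknotted arc. Hence for small $\eps$ the section $s_1$ is regular on $B$, the
set $C\cap B$ is an annulus, and $\pi_1(B\setminus C)=G_{a,b}$. Thus $f$ is regular
and Lemma \ref{generic} applies. The oriented surfaces $C$ and $D$ are obtained
from diffeomorphic surfaces by attaching an annulus to the two boundary circles.
So they are diffeomorphic.

It remains to compute the groups. By Assertion \ref{outside}, we may identify
\[
 \Lambda=\pi_1(\partial T\setminus C)=\pi_1(\partial T\setminus D),\qquad
 \Gamma=\pi_1(T\setminus C)=\pi_1(T\setminus D),
\]
compatibly with the map $\Lambda\to\Gamma$. The group $\Lambda\cong\BZ^2$ is
generated by two meridians. Let $\ell:\Lambda\to\BZ$ send both to $1$. This is the
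map $\Lambda\to\pi_1(B\setminus D)$. The map $\Lambda\to\pi_1(B\setminus C)$ factors
through $\pi_1(\partial E\setminus L)$. This group is infinite cyclic, as
$\partial E\setminus L$ is a sphere with two punctures, and it is detected by the
winding number of $\Phi$. Both meridians have winding number one. So
$\Lambda\to G_{a,b}$ is $\ell$ followed by $1\mapsto\mu$. Using van Kampen's theorem
twice, we get the following pushouts:
\[
 \pi_1(\BP^2\setminus C)=G_{a,b}*_\Lambda\Gamma
 =G_{a,b}*_{\BZ}(\BZ*_\Lambda\Gamma)
 =G_{a,b}*_{\BZ}\BZ/q=G_{a,b}/\ncl{\mu^q}.
\]
By (\ref{exact}), $\pi_1(F)$ is the kernel of the map from this group onto $\BZ/q$.
That kernel is the fundamental group of the $q$-fold cyclic covering of $S^3$
branched along $L$. This covering is $\Sigma(a,b,q)$, and it is not simply
connected when $a,b,q\ge2$ (\cite{Milnor2}).

Finally, let $q=2$. We have seen that $k_1$ is regular on $B$ and on $T$. So the
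curves with $\eps=0$ and with small $\eps>0$ are isotopic.
\end{proof}

\begin{Example}
For $(a,b)=(2,3)$, formula (\ref{h}) reads
\[
 h=24\,z_1z_2N\,\bigl(N+6z_1z_2\bar z_3^2+3|z_3|^2\tau\bigr)
   -z_3^2\tau^2\bigl(3N+8|z_3|^2\tau\bigr)\ \in\ \cM(2,4;3).
\]
It defines a sphere with $\pi_1(\BP^2\setminus C)\cong S_3$ and
$\pi_1(F)\cong\BZ/3$. The polynomial (\ref{fq}) belongs to $\cM(q,4;3)$.
By \cite{Milnor2}, $\pi_1(F)$ is the quaternion group for $q=3$, the binary
tetrahedral group for $q=4$ and the binary icosahedral group for $q=5$, and it is
infinite for $q\ge6$.
\end{Example}

\begin{Remark}
We do not know whether a connected counterexample to (A) exists with
$1\le j\le3$.
\end{Remark}

\section{The groups of connected mixed curves}
\subsection{Statement of the characterization}
Let $G$ be a group and $\mu\in G$. An element $x\in Z(\mu)$ defines, together with
$\mu$, a map from a torus to $BG$. We denote the image of the fundamental class by
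$\mu\wedge x\in H_2(G)$. The map $x\mapsto\mu\wedge x$ is a homomorphism.

\begin{Definition}
The pair $(G,\mu)$ is {\em of degree $q$} if $G$ is finitely presented and the
following conditions hold.
\begin{enumerate}
\item[(G1)] $G=\ncl\mu$ and $H_1(G)\cong\BZ/q$.
\item[(G2)] $H_2(G)=\{\mu\wedge x\,|\,x\in Z(\mu)\}$.
\item[(G3)] There are a circle bundle $Y$ of Euler number $q^2$ over a closed
connected oriented surface, and a map $Y\to BG$, such that the fiber is sent to
$\mu$ and the image of $[Y]$ in $H_3(G)$ is zero.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{groups}
Let $q\ge1$. The following are equivalent for a group $G$ and $\mu\in G$.
\begin{enumerate}
\item There are a connected curve $C$, defined by a regular, convenient,
strongly non-degenerate polynomial in some $\cM(q,j;3)$, and an isomorphism
$\pi_1(\BP^2\setminus C)\cong G$ which sends a meridian to $\mu$.
\item The same holds for some closed connected oriented smooth surface
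$C\subset\BP^2$ of degree $q$.
\item The pair $(G,\mu)$ is of degree $q$.
\end{enumerate}
In the situation of {\rm(1)}, $\pi_1(F)$ is the commutator subgroup of $G$.
\end{Theorem}

Theorem \ref{realization} gives the equivalence of (1) and (2), and the last
sentence follows from (\ref{exact}) and (G1). The next three subsections prove
that (2) and (3) are equivalent.

\subsection{Necessity of the conditions}\label{necessity}
Let $C$ be as in (2) and let $X$ be the complement of an open tubular neighborhood
of $C$. Since $\BP^2$ is simply connected, $G=\pi_1(X)$ is generated by meridians,
and these are conjugate. By the Thom isomorphism, the exact sequence of the pair
$(\BP^2,X)$ takes the form
\[
 H_1(C)\to H_2(X)\to H_2(\BP^2)\xrightarrow{\ q\ }H_0(C)\to H_1(X)\to0 .
\]
This proves (G1). It also shows that $H_2(X)$ is generated by the tori in
$\partial X$ lying over loops in $C$. Such a torus represents a class
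$\mu\wedge x$, and $H_2(X)\to H_2(G)$ is onto by Hopf's theorem. So (G2) holds.
For (G3) we take $Y=\partial X$. Its Euler number is $C\cdot C=q^2$, and the map
$Y\to BG$ extends over $X$.

\subsection{Colored surfaces}
Let $C\subset\BP^2$ be a closed oriented surface, not necessarily connected.
A {\em coloring} of $C$ is a homomorphism $\rho:\pi_1(\BP^2\setminus C)\to G$ which
sends every meridian to a conjugate of $\mu$. We obtain colored surfaces by
transversality, from a space similar to the classifying spaces for branched
coverings (\cite{Brand}). This is the step in which (G3) is needed.

\begin{Lemma}\label{colored}
If $(G,\mu)$ is of degree $q$, then $\BP^2$ contains a colored surface of degree
$q$.
\end{Lemma}
\begin{proof}
The group $H_2(G)$ is finitely generated. Choose generators
$\mu\wedge x_1,\dots,\mu\wedge x_r$. Let $\Sigma$ be the base of the bundle $Y$ in
(G3), and let $A$ be the wedge of $\Sigma$ and $r$ circles. Extend the Hermitian line
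bundle associated with $Y$ trivially over the circles, and call the result $\xi$.
Its circle bundle $S(\xi)$ is the union of $Y$ and $r$ tori along one fiber. We map
$S(\xi)$ to $BG$ by the given map on $Y$, and by $(\mu,x_i)$ on the $i$-th torus.
Attach the disk bundle along this map:
\[
 \Xi=BG\cup_{S(\xi)}D(\xi).
\]
Then $\pi_1(\Xi)=G/\ncl\mu=\{1\}$. The Thom isomorphism gives
$H_k(\Xi,BG)\cong H_{k-2}(A)$, and hence an exact sequence
\[
 H_1(A)\to H_2(G)\to H_2(\Xi)\to H_0(A)=\BZ\to H_1(G)=\BZ/q\to0 .
\]
The first map sends the $i$-th circle to $\pm\mu\wedge x_i$, so it is onto.
Therefore $H_2(\Xi)$ is mapped isomorphically onto $q\BZ$. In other words,
$\pi_2(\Xi)\cong H_2(\Xi)\cong\BZ$, and the image $U\in H^2(\Xi)$ of the Thom class
is equal to $q\kappa$ for a generator $\kappa$ of $H^2(\Xi)$.

Consider $[\Sigma]\in H_2(A)\cong H_4(\Xi,BG)$. Its boundary in $H_3(G)$ is the
image of $\pm[Y]$, which is zero. So it lifts to a class $\omega\in H_4(\Xi)$. The
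square of the Thom class corresponds to the Euler class. Hence
$\langle U^2,\omega\rangle=q^2$, that is,
\begin{equation}\label{one}
 \langle\kappa^2,\omega\rangle=1 .
\end{equation}
We now use Whitehead's natural exact sequence for a simply connected complex
(\cite{Whitehead}):
\[
 H_4(\Xi)\to\Gamma(\pi_2(\Xi))\to\pi_3(\Xi).
\]
Let $\iota:S^2\to\Xi$ be the generator of $\pi_2(\Xi)$ on which $\kappa$ is $1$,
and let $\eta:S^3\to S^2$ be the Hopf map. The middle group is infinite cyclic, and
its generator is sent to $\iota\circ\eta$. The map $\kappa:\Xi\to\BP^\infty$ is an
isomorphism on $\pi_2$, and it is onto on $H_4$ by (\ref{one}). For $\BP^\infty$ the
first arrow of the sequence is onto, as $\pi_3(\BP^\infty)=0$. By naturality it is
onto for $\Xi$. Thus $\iota\circ\eta$ is null-homotopic, and $\iota$ extends to a map
\[
 \phi:\BP^2=S^2\cup_\eta e^4\to\Xi .
\]
The class $\phi^*U$ is $q$ times the hyperplane class.

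Over the inverse image of the open disk bundle, $\phi$ is a section of the pull-back
of $\xi$, and its zero set is compact. Give this line bundle a smooth structure.
After a homotopy with compact support, the section is smooth and regular near its
zero set $C$. Then $C$ is a closed oriented surface dual to $\phi^*U$, so it has
degree $q$. Its complement is mapped into $\Xi\setminus A$, which deformation
retracts to $BG$, and each meridian goes to a conjugate of the fiber of $S(\xi)$.
This gives the coloring.
\end{proof}

\subsection{Attaching tubes}
The next lemma is standard (see \cite{Simon,Boyle}). We include the short proof.

\begin{Lemma}\label{tube}
Let $m,m'\in\pi=\pi_1(\BP^2\setminus C)$ be meridians of a closed oriented surface
$C$. One can attach a tube to $C$, joining the corresponding components, so that the
new oriented surface $C'$ has the same degree and
$\pi_1(\BP^2\setminus C')\cong\pi/\ncl{m\inv m'}$. The meridians of $C'$ are the
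images of those of $C$.
\end{Lemma}
\begin{proof}
The paths which define $m$ and $m'$ give an arc between two distinct points of $C$.
By general position we may suppose that it is embedded and that its interior misses
$C$. A regular neighborhood $W$ of the arc is a $4$-ball which meets $C$ in two
standard disks. The groups $\pi_1(\partial W\setminus C)$ and $\pi_1(W\setminus C)$
are both free on $m,m'$. So $\pi$ is also the fundamental group of the part of
$\BP^2\setminus C$ outside $W$. Replace the disks by their standard oriented
connected sum in $W$. The complement of this annulus has the fundamental group
$\BZ$, and $m,m'$ are sent to the same generator. Now apply van Kampen's theorem.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$ in Theorem \ref{groups}]
Start from a colored surface $(C,\rho)$ given by Lemma \ref{colored}. If
$\rho(m)=\rho(m')$, then $\rho$ induces a coloring of the surface $C'$ of Lemma
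\ref{tube}. We change $C$ in four steps. At each stage we write
$\pi=\pi_1(\BP^2\setminus C)$ and $\Omega=\ker\rho$.

(i) The group $G$ is generated by finitely many conjugates of $\mu$. For each of
them add a small unknotted sphere to $C$. This adds a free factor $\BZ$ to $\pi$,
and we send its generator to the given conjugate. Now $\rho$ is surjective.

(ii) By surjectivity, every component of $C$ has a meridian which is sent to $\mu$.
We join the components by tubes along these meridians. Now $C$ is connected, and
$H_1(\pi)\cong\BZ/q$ by \S\ref{necessity}.

(iii) The group $\pi$ is generated by finitely many meridians $m_k$. As $G$ is
finitely presented, $\Omega$ is the normal closure of finitely many elements $c_l$.
The meridians $m_k$ and $c_lm_kc_l\inv$ have the same image in $G$, and we attach a
tube for each such pair. Now $\Omega$ is central and finitely generated.

(iv) For the central extension $\Omega\to\pi\to G$ we have the exact sequence
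\[
 H_2(G)\xrightarrow{\ \partial\ }\Omega\to H_1(\pi)\to H_1(G)\to0 ,
\]
and $\partial(\mu\wedge x)=[m,\tilde x]^{\pm1}$, where $m$ is a meridian over $\mu$
and $\tilde x$ is a lift of $x$. By (G1) the map $H_1(\pi)\to H_1(G)$ is bijective,
so $\partial$ is onto. By (G2), $\Omega$ is generated by finitely many commutators
$[m,\tilde x]$ with $x\in Z(\mu)$. Attach a tube for each pair
$m,\ \tilde xm\tilde x\inv$. The group of the resulting surface is
$\pi/\Omega=G$.
\end{proof}

\subsection{Applications}
Let $Y_q$ be the boundary of a tubular neighborhood of a smooth complex curve of
degree $q$. By \S\ref{necessity}, the map $Y_q\to B(\BZ/q)$ sends the fiber to a
generator and the fundamental class to zero.

\begin{Example}
I. If $\mu^q=1$, then (G3) holds with $Y=Y_q$. For instance, let $G=S_k$, $k\ge4$,
and $\mu=(12)$. Then $H_2(G)\cong\BZ/2$ is generated by $(12)\wedge(34)$, because the
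lifts of these transpositions to a Schur cover do not commute. So $S_k$ is the group
of a connected mixed curve of degree two, and $\pi_1(F)$ is the alternating group.

\smallskip\noindent
II. Condition (G3) does not follow from the other two. Let $q=1$ and let $G$ be the
binary icosahedral group. Then $H_1(G)=H_2(G)=0$, and the normal generators are the
non-central elements. In a circle bundle of Euler number one, the fiber is a product
of commutators of elements which commute with it. So (G3) would give
$\mu\in[Z(\mu),Z(\mu)]$. But $Z(\mu)$ is cyclic. Hence $G$ is not the group of a
connected mixed curve.
\end{Example}

\begin{Corollary}\label{universal}
Let $q\ge1$ and let $H$ be a finitely presented group. Then there is a regular,
convenient, strongly non-degenerate polynomial in some $\cM(q,j;3)$ such that the
curve $\{f=0\}$ is connected and $\pi_1(F)$ contains a subgroup isomorphic to $H$.
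\end{Corollary}
\begin{proof}
We need two embedding theorems.
\begin{enumerate}
\item[(a)] Every finitely presented group embeds in a finitely presented acyclic
group (\cite{BDM}).
\item[(b)] If $A$ is finitely presented and $1\ne w\in A$, then $A$ embeds in a
finitely presented group which is the normal closure of $w$ (\cite{Miller},
Lemma 3.6).
\end{enumerate}
Let $\mathcal H$ be the integral Heisenberg group, with generators $x,y$ and central
element $w=[x,y]$. Embed $H\times\mathcal H$ in a group $A$ by (a), and embed $A$ in
a group $A'=\ncl w$ by (b). Since $w$ is a commutator, $A'$ is perfect. Let $G_0$ be
its universal central extension. It is finitely presented, and
$H_1(G_0)=H_2(G_0)=0$. The extension splits over the acyclic group $A$, so we may
regard $A$ as a subgroup of $G_0$. The quotient $G_0/\ncl w$ is generated by central
elements and is perfect. Hence it is trivial.

Put $G=G_0\times\BZ/q$ and $\mu=(w,1)$. In $G/\ncl\mu$ the image of $w$ is central.
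So the image of $G_0$ is abelian, hence trivial, and (G1) follows. By the K\"unneth
formula $H_2(G)=0$, which gives (G2).

To check (G3), add $q^2$ handles to the base of $Y_q$, and let $Y$ be the pull-back
of $Y_q$ under the map which collapses them. The group $\pi_1(Y)$ has generators
$a_i,b_i$ and a central generator $t$, the fiber, with the single further relation
$\prod[a_i,b_i]=t^{\pm q^2}$. Send $t$ to $w$. Send $q^2$ of the pairs $(a_i,b_i)$ to
$(x,y)$ or to $(y,x)$, according to the sign, and the remaining pairs to the identity.
This defines a homomorphism $\pi_1(Y)\to A$. Together with
$Y\to Y_q\to B(\BZ/q)$ it gives a map $Y\to B(A\times\BZ/q)$ which sends the fiber to
$\mu$. As $A$ is acyclic, $H_3(A\times\BZ/q)=H_3(\BZ/q)$, and the image of $[Y]$ there
is that of $[Y_q]$, namely zero. So (G3) holds. By Theorem \ref{groups} we get a
polynomial with $\pi_1(F)\cong G_0\supset H$.
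\end{proof}

In particular, in every polar degree $\pi_1(F)$ can have an unsolvable word problem.

\section{Hypersurfaces of higher dimension}
In this section $n\ge4$, and $D\subset\BP^{n-1}$ is a smooth complex hypersurface of
degree $q$. Let $W\subset S^{2n-2}$ be a closed connected oriented submanifold of
codimension two, with meridian $\mu$. The connected sum of the pairs
$(\BP^{n-1},D)$ and $(S^{2n-2},W)$ is a connected submanifold
$D\#W\subset\BP^{n-1}$ of degree $q$. By Theorem \ref{realization} it is isotopic to
the hypersurface $V$ of a convenient, strongly non-degenerate polynomial.

\begin{Theorem}\label{higher}
For this polynomial the following hold.
\begin{enumerate}
\item $\pi_1(K)\cong\pi_1(V)\cong\pi_1(W)$.
\item $\pi_1(\BP^{n-1}\setminus V)\cong\pi_1(S^{2n-2}\setminus W)/\ncl{\mu^q}$.
\item $b_k(F)\ge b_{k-1}(W)$ for $2\le k\le2n-4$.
\end{enumerate}
\end{Theorem}
\begin{proof}
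(1) The link of the cone over $D$ is simply connected (\cite{Milnor}), and hence so
is $D$. This gives $\pi_1(V)\cong\pi_1(W)$. The link stays simply connected when we
remove a tubular neighborhood of one circle fiber, because the codimension of the
fiber is $2n-4\ge4$. What remains is a part of the circle bundle $K\to V$. So the
fiber is null-homotopic in $K$, and $\pi_1(K)\cong\pi_1(V)$.

(2) By van Kampen's theorem, the group is the pushout of
$\pi_1(\BP^{n-1}\setminus D)=\BZ/q$ and $\pi_1(S^{2n-2}\setminus W)$ in which the
meridians are identified.

(3) Use rational coefficients and put $l=2n-3-k$, so that $0<l<\dim V$. Then
$H^l(V)=H^l(D)\oplus H^l(W)$. The image of $H^l(\BP^{n-1})$ lies in the first
summand, since the punctured $W$ is contained in a ball. Therefore $H^l(W)$ injects
into
\[
 H^{l+1}(\BP^{n-1},V)\cong H_k(\BP^{n-1}\setminus V).
\]
By Poincar\'e duality $b_l(W)=b_{k-1}(W)$. Finally, $F$ is a finite covering of
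$\BP^{n-1}\setminus V$, so its Betti numbers are at least as large.
\end{proof}

\begin{Corollary}\label{higher2}
Fix $n\ge4$ and $q\ge1$. Each of the following occurs for some convenient, strongly
non-degenerate polynomial of polar degree $q$ whose hypersurface $V$ is smooth and
connected.
\begin{enumerate}
\item The group $\pi_1(K)$ is a prescribed finitely presented group.
\item The Betti numbers $b_2(F),\dots,b_{2n-4}(F)$ all exceed a prescribed number.
In particular, the homological dimension of $F$ is greater than $n-1$.
\item If $q\ge2$, then $V$ is diffeomorphic to $D$ and $F$ is not simply connected.
\end{enumerate}
\end{Corollary}
\begin{proof}
For (1), embed a finite $2$-complex with the given group in $\BR^{2n-3}$, and let $W$
be the boundary of a smooth regular neighborhood. The complex has codimension at
least three, so $W$ has the same fundamental group. For (2), let
$W\subset\BR^{2n-3}$ be a connected sum of many copies of the products
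$S^l\times S^{2n-4-l}$, $0<l<2n-4$. For (3), let $W$ be the sphere obtained by spinning
the trefoil $2n-5$ times. Spinning preserves the knot group and the meridian. By
Theorem \ref{higher}\,(2) and (\ref{exact}), we get
$\pi_1(F)\cong\pi_1(\Sigma(2,3,q))\ne\{1\}$, as in Theorem \ref{explicit}.
\end{proof}

\end{document}
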